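# Bits through ARQs without Estimation

Claude

*Autonomous unpublished manuscript*

### Abstract

A cognitive radio that overhears a primary system's ARQs can protect the primary's packet rate without knowing how much interference it causes. Eswaran, Gastpar, and Ramchandran determined the capacity of such a radio under time-invariant interference, using a protocol that estimates the interference. With a second protocol, they obtained a lower bound under time-varying interference. A short proof of both results is given here. The radio lists its codebooks from fastest to slowest and abandons the current one after any frame in which the primary misses its target. Each codebook can fail only once, which protects the primary. Every codebook ahead of a tolerable one is at least as fast, which gives the rate. The same protocol proves both results and strengthens the time-varying bound.

## I. INTRODUCTION

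A newcomer to a shared medium is usually required to leave the performance of existing users intact. In spectrum sharing, the newcomer is a cognitive radio and the existing user is called the primary. The requirement is hard to meet because the harm occurs at the primary's receiver, where the cognitive radio cannot measure it.

One response is to transmit only when the primary is absent, which raises questions about the limits of detection [5]. Another is to transmit alongside the primary with the help of side information, such as the primary's message [6], [7] or a limit on the power received at given locations [8].

Eswaran, Gastpar, and Ramchandran [1] showed that the primary's ACK/NAK feedback (its ARQs) is side information enough; see also [2]–[4]. Their main result is that, under unknown time-invariant interference, the cognitive radio attains the capacity it would have if the interference were known. The primary remains protected even if the interference varies. Later work has used the primary's ARQs to design access policies in Markov models [9], [10] and to cancel interference [11].

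The proof in [1], the only one we know of, estimates the interference with pilots and announces a codebook matched to the estimate. It switches between silent and active frames by a threshold rule, and then shows that silent frames eventually cease. The next example suggests why these steps can be avoided.

*Example 1:* Let the cognitive radio have a noiseless binary channel, in which the input $0$ is silence and the input $1$ raises the primary's erasure probability. A frame of length $L$ with $w$ ones carries $\log\binom{L}{w}$ bits. The radio does not know which weights $w$ the primary can tolerate. It starts at $w=\lfloor L/2\rfloor$ and lowers $w$ by one after each frame in which the primary misses its target.

At most $L/2$ frames can miss the target before the radio falls silent, and each costs at most $L$ packets. A reserve of $L^2/2$ packets, collected by staying silent at the start, covers all of them. Moreover, a weight that is tolerable with room to spare is unlikely to be abandoned, and the weights tried before it carry more bits.

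We turn this observation into a proof for every discrete memoryless channel. The ingredients have precedents. Frames, a safety margin, and codebooks indexed by types come from [1], as does the converse. Lowering one's rate after missed acknowledgments is the idea of Auto Rate Fallback [12]. Running through a fixed list until a test stops failing is familiar from switching control [13], [14]. Escape symbols are standard in data compression [15], and our codebooks come from Feinstein's greedy construction [16]. The contribution here is that a list sorted by rate, backed by a one-time reserve, replaces both the estimation and the on/off control of [1].

Section II gives the model and the results. Section III presents the *fallback protocol*, and Section IV the converse. Section V returns to Example 1, and Section VI compares the proof with the original. The lemmas are proved in the appendices.

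## II. PROBLEM SETUP AND MAIN RESULT

The cognitive radio has a known discrete memoryless channel $Q(y|x)$ with finite alphabets $\mathcal X,\mathcal Y$. Logarithms are to base 2. We write $I(p)$ for the mutual information under input distribution $p$, a continuous concave function, and set $C^*=\max_p I(p)$.

### A. Channel Model and Coding

The model is that of [1]. Let $A_i=1$ if the primary's packet at time $i$ is received and $A_i=0$ otherwise, and let $N_k=\sum_{i\le k}A_i$. Given the message, the past, and the input $X_i=x$, the output $Y_i\sim Q(\cdot|x)$ and the ARQ $A_i$ are independent, and $A_i=0$ with probability $\epsilon_{x,i}$.

The erasure probabilities are arbitrary and unknown, subject to
$$\epsilon_{x_{\rm off},i}=\epsilon_0\le\epsilon_{x,i},\qquad R_{\rm p}+\nu<1-\epsilon_0. \tag{1}$$
Here $x_{\rm off}\in\mathcal X$ is the silent symbol. The primary's target rate $R_{\rm p}$ and the slack $\nu>0$ are known.

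The message $W$ consists of $\lfloor n\log\min\{|\mathcal X|,|\mathcal Y|\}\rfloor$ independent uniform bits, and $W_\ell$ denotes its first $\ell$ bits. A code of blocklength $n$ has deterministic encoders $X_i=f_i(A^{i-1},W)$ and a decoder $\hat W=g(Y^n)$. A *strategy* specifies one code for each $n$. It is *valid* if
$$\mathbb P(N_k\le kR_{\rm p})\le K_{1,k}\,e^{-kK_2} \tag{2}$$
for all $k\le n$ and all erasure probabilities obeying (1). The constant $K_2>0$ and the sequence $K_{1,k}$ may depend only on $R_{\rm p}$ and $\nu$, and the right side must vanish as $k\to\infty$.

A rate $R$ is *achievable* if, for each $\delta>0$, some valid strategy satisfies
$$\mathbb P\big(\hat W_{\lfloor n(R-\delta)\rfloor}\ne W_{\lfloor n(R-\delta)\rfloor}\big)\le\delta \tag{3}$$
for all large $n$. The supremum of the achievable rates is the *rate-interference budget function* $R_{\rm IB}$.

### B. Contributions

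For a vector $\vec\epsilon=(\epsilon_x)_{x\in\mathcal X}$, define
$$C(\vec\epsilon,r)=\max\Big\{I(p):\ \sum_x\epsilon_x\,p(x)\le 1-r\Big\}. \tag{4}$$
We prove the two propositions of [1]. The second is the capacity theorem.

*Proposition 1:* Under (1),
$$R_{\rm IB}\ge\Big(1-\frac{R_{\rm p}}{1-\epsilon_0}\Big)C^*.$$
One valid strategy achieves this rate for all such erasure probabilities.

*Proposition 2:* If in addition $\epsilon_{x,i}=\epsilon_x$ for all $i$, then
$$R_{\rm IB}=C(\vec\epsilon,R_{\rm p}).$$
One valid strategy achieves this rate for all such $\vec\epsilon$.

Both achievability claims come from Theorem 1. It gives a single valid strategy, independent of $\delta$ and $\nu$, that always achieves $C(\bar\epsilon,R_{\rm p})$, where
$$\bar\epsilon_x=\sup_i\epsilon_{x,i}.$$
Theorem 2 supplies the converse.

### C. Standard Facts

Besides Fano's inequality and basic properties of entropy, we use three facts.

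1) *Hoeffding's inequality* [17]. If $Z$ is a sum of $m$ independent variables, each confined to an interval of length $c$, then $\mathbb P(Z\le \mathbb EZ-d)\le e^{-2d^2/(mc^2)}$ for $d\ge0$.

2) *Types* [18, Sec. 11.1]. Words in $\mathcal X^L$ have at most $(L+1)^{|\mathcal X|}$ types (empirical distributions). A word drawn i.i.d. from such a type $p$ has type $p$ with probability at least $(L+1)^{-|\mathcal X|}$.

3) *Mixing with silence.* Let $p^{[t]}$ be the distribution that picks $x_{\rm off}$ with probability $t$ and otherwise draws from $p$. By concavity, $I(p^{[t]})\ge(1-t)I(p)$.

## III. ACHIEVABLE STRATEGY

### A. Fallback Protocol

Fix a margin $\gamma\in[0,\nu]$. The choice $\gamma=0$ suffices for the propositions, while $\gamma>0$ gives faster decay in (2). Put $r=R_{\rm p}+\gamma$, and call $S_k=N_k-rk$ the primary's *surplus*. For blocklength $n$, set
$$L=\big\lceil n^{1/(2|\mathcal X|+2)}\big\rceil,\qquad \eta=L^{-1/3},\qquad J=(L+1)^{|\mathcal X|},\qquad T=\lceil n^{2/3}\rceil. \tag{5}$$
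Thus $L$ grows as a power of $n$, and $JL=O(\sqrt n)=o(T)$.

*1) The List:* For each type $p$ of length $L$ with $I(p)\ge2\eta$, let
$$b(p)=\lfloor L(I(p)-2\eta)\rfloor .$$
Take a codebook of $2^{b(p)}+1$ words of type $p$, each decoded incorrectly with probability at most $2/n$. These are ordinary codes for $Q$, and Lemma 4 provides them for all large $n$. For the finitely many other $n$, the radio stays silent.

One word in each codebook is its *escape word*, and the others carry $b(p)$ bits. List the codebooks in order of nonincreasing $b(p)$. There are at most $J$ of them.

*2) Phase I:* The radio is silent for $T$ channel uses. It enters Phase II if
$$S_T\ge\sqrt n+2JL, \tag{6}$$
and otherwise remains silent to the end.

*3) Phase II:* The remaining time is divided into frames of length $L$, and the radio starts with the first codebook. In a *data frame*, it sends the next $b(p)$ message bits with the current codebook. A data frame *fails* if the primary receives fewer than $rL$ packets during it.

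A failed frame is followed by an *escape frame*, in which the radio sends the escape word of the current codebook. It then discards that codebook and resumes data frames with the next one. The radio is silent once the list is exhausted or fewer than $L$ channel uses remain. The message never runs out, since $b(p)\le LC^*$.

*4) Decoding:* The decoder starts after time $T$ with the first codebook and decodes each frame with its current codebook. On a data word it appends the bits to $\hat W$. On an escape word it moves to the next codebook. When the frames or the list end, it pads $\hat W$ with zeros.

### B. Performance of the Fallback Protocol

*Theorem 1:* Let $0\le\gamma\le\nu$. For all erasure probabilities obeying (1) and all $1\le k\le n$, the fallback protocol satisfies
$$\mathbb P(N_k\le kR_{\rm p})\le e^{-2\nu^2k}+k\,e^{-2\nu(\gamma k+\sqrt k)}. \tag{7}$$
Furthermore, for every $0\le R<C(\bar\epsilon,R_{\rm p}+\gamma)$,
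$$\mathbb P\big(\hat W_{\lfloor nR\rfloor}\ne W_{\lfloor nR\rfloor}\big)\to0\quad\text{as }n\to\infty. \tag{8}$$

*Proof:* Appendix I establishes three statements.

1) The primary's rate obeys (7). (Lemma 1)

2) With probability tending to 1, every bit sent is decoded correctly and in its proper position. (Lemma 2)

3) With probability tending to 1, at least $nR$ bits are sent. (Lemma 3)

The last two give (8). ∎

*Achievability in Propositions 1 and 2:* Take $\gamma=0$. The right side of (7) depends only on $\nu$ and $k$ and tends to 0, so the strategy is valid. Explicitly, (2) holds with $K_2=2\nu^2$ and $K_{1,k}=1+ke^{2\nu^2k-2\nu\sqrt k}$. By (8), the strategy achieves $C(\bar\epsilon,R_{\rm p})$.

In the time-invariant case $\bar\epsilon=\vec\epsilon$, which gives the rate in Proposition 2. For Proposition 1, let $I(p)=C^*$ and $t=R_{\rm p}/(1-\epsilon_0)$. Then
$$\sum_x(1-\bar\epsilon_x)\,p^{[t]}(x)\ge t(1-\epsilon_0)=R_{\rm p},$$
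so $C(\bar\epsilon,R_{\rm p})\ge I(p^{[t]})\ge(1-t)C^*$. ∎

*Remark (exponential decay):* Since $K_{1,k}$ may grow with $k$, condition (2) does not by itself force exponential decay. Both propositions remain true if each strategy in (3) is required to have such decay. Indeed, $ke^{-2\nu\sqrt k}\le\nu^{-2}$, so for $\gamma>0$, (7) gives
$$\mathbb P(N_k\le kR_{\rm p})\le(1+\nu^{-2})\,e^{-2\nu\gamma k}. \tag{9}$$
If $p$ is feasible for $C(\bar\epsilon,R_{\rm p})$, then by (1), $p^{[\gamma/\nu]}$ is feasible for $C(\bar\epsilon,R_{\rm p}+\gamma)$. The margin therefore costs at most $\gamma C^*/\nu$ in rate. This is below $\delta$ for small $\gamma$, whatever the erasure probabilities. Section VI-B shows that the exponent must in general depend on $\delta$.

## IV. CONVERSE

The converse is the usual argument from Fano's inequality, as in [1].

*Theorem 2:* If $\epsilon_{x,i}=\epsilon_x$ for all $i$, then $R_{\rm IB}\le C(\vec\epsilon,R_{\rm p})$.

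*Proof:* Let $R>0$ be achievable and $0<\delta<\min\{R,1\}$. Take a valid strategy satisfying (3), and let $\bar p_n$ be the average of the distributions of $X_1,\dots,X_n$. For large $n$,
$$\begin{aligned}(1-\delta)\lfloor n(R-\delta)\rfloor-1&\le I(W;Y^n)\\&\le\sum_{i=1}^n\big[H(Y_i)-H(Y_i|Y^{i-1},W,X_i)\big]\\&=\sum_{i=1}^nI(X_i;Y_i)\le nI(\bar p_n).\end{aligned}$$
These steps use, in order, Fano's inequality, the chain rule with the fact that conditioning reduces entropy, memorylessness, and concavity. Validity gives
$$\sum_x(1-\epsilon_x)\,\bar p_n(x)=\frac{\mathbb EN_n}{n}\ge R_{\rm p}\,\mathbb P(N_n>nR_{\rm p})\to R_{\rm p}.$$
Every limit point of $(\bar p_n)$ is thus feasible for $C(\vec\epsilon,R_{\rm p})$. By compactness and the continuity of $I$, we get $(1-\delta)(R-\delta)\le C(\vec\epsilon,R_{\rm p})$. Now let $\delta\to0$. ∎

## V. EXAMPLE

Return to Example 1 and let the interference vary arbitrarily. Put $\theta=1-R_{\rm p}/(1-\epsilon_0)$. Proposition 1 guarantees $\theta$ bits per channel use.

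Every input distribution with $p(1)\le\theta$ is feasible for $C(\bar\epsilon,R_{\rm p})$. Theorem 1 therefore guarantees $h(\min\{\theta,1/2\})$ bits, where $h$ is the binary entropy. At $\theta=1/2$, the guarantee rises from half a bit to the full capacity of one bit.

## VI. DISCUSSION

### A. Comparison with the Original Proof

The achievability proofs in [1] use two protocols and eighteen lemmas, fifteen of which enter the capacity theorem. The present proof uses one protocol and four lemmas, one of which is the ordinary coding theorem. Three groups of arguments are no longer needed.

1) Nothing is estimated. This removes the pilots, their analysis, and the bounds on the sensitivity of (4) to errors in $\vec\epsilon$.

2) The surplus is positive on every sample path while the radio transmits. This removes the martingales, the optional stopping, and the analysis of excursions below a threshold.

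3) Silent frames never occur between active ones. This removes the repetition code, its hypothesis test, and the proof that the radio eventually stays on.

A protocol that is optimal under time-invariant interference and also has a rate guarantee under time-varying interference was left for future work in [1, Sec. VI-C]. The fallback protocol has both properties. By Theorem 2, its guarantee is the best one that can be stated in terms of $\bar\epsilon$ alone. It never returns to a discarded codebook, however, so it does not profit when heavy interference subsides.

### B. The Primary's Exponent

No fixed exponent can replace $2\nu\gamma$ in (9) for all $\delta$. To see this, take time-invariant interference with $\epsilon_0>0$, $\epsilon_{\max}=\max_x\epsilon_x<1$, and $C(\vec\epsilon,R_{\rm p})<C^*$. Fix $c>0$, and suppose that $\mathbb P(N_n\le nR_{\rm p})\le e^{-cn}$ for large $n$.

Choose $t\in(0,\nu)$ with $\epsilon_0^t>e^{-c}$, and let $m=\lfloor tn\rfloor$. Whatever the past, the last $m$ packets are all erased with probability at least $\epsilon_0^m$. Hence $\mathbb P(N_{n-m}\le nR_{\rm p})\le e^{-cn}\epsilon_0^{-m}\to0$, and
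$$\liminf_n\ \mathbb EN_n/n\ge r':=R_{\rm p}+t(1-\epsilon_{\max}).$$
The proof of Theorem 2 now gives $(1-\delta)(R-\delta)\le C(\vec\epsilon,r')$. This is strictly below $C(\vec\epsilon,R_{\rm p})$, because $C(\vec\epsilon,\cdot)$ is concave and $C(\vec\epsilon,0)=C^*>C(\vec\epsilon,R_{\rm p})$.

The proof of [1, Lemma 3] does display an exponent independent of its margin $\gamma$, but a factor $\gamma$ is dropped between (73) and (74) there. The propositions of [1] are unaffected.

## APPENDIX I: PROOF OF THEOREM 1

### A. Primary Meets Rate Target

*Lemma 1:* The fallback protocol satisfies (7).

*Proof:* We first show that, on every sample path,
$$X_j\ne x_{\rm off}\quad\Longrightarrow\quad S_j\ge\sqrt n. \tag{10}$$
Such a time $j$ lies in a frame of Phase II, so (6) holds. A completed data frame that does not fail causes no net loss of surplus. Up to time $j$, each codebook accounts for at most two other frames. For a discarded codebook, these are its failed frame and its escape frame. For the current codebook, they are the frame containing $j$ and possibly a failed frame just before it. Each of these at most $2J$ frames lowers the surplus by at most $L$, so (10) follows from (6).

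Realize the ARQs as $A_i=\mathbb 1\{U_i>\epsilon_{X_i,i}\}$, where the $U_i$ are i.i.d. uniform on $[0,1]$ and independent of $W$. The variables $B_i=\mathbb 1\{U_i>\epsilon_0\}$ are i.i.d. with mean above $R_{\rm p}+\nu$, and $A_i=B_i$ whenever $X_i=x_{\rm off}$.

Suppose $N_k\le kR_{\rm p}$. If the radio has been silent through time $k$, then $\sum_{i\le k}B_i\le kR_{\rm p}$. By Hoeffding's inequality, this event has probability at most $e^{-2\nu^2k}$.

Otherwise, let $j\le k$ be the last time with $X_j\ne x_{\rm off}$. By (10), we have $j<k$ and
$$\sum_{i=j+1}^kB_i\le(k-j)R_{\rm p}-\gamma j-\sqrt n. \tag{11}$$
For each fixed $j$, the event (11) requires a sum of $k-j$ independent bits to fall below its mean by at least
$$d=\nu(k-j)+\gamma j+\sqrt n.$$
We have $d\ge\nu(k-j)$, and also $d\ge\gamma k+\sqrt k$ because $\gamma\le\nu$ and $k\le n$. The probability of (11) is therefore at most
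$$e^{-2d^2/(k-j)}\le e^{-2\nu(\gamma k+\sqrt k)}.$$
A union bound over $j$ gives (7). ∎

### B. Decoder Error

*Lemma 2:* With probability at least $1-2/L$, the bits sent form a prefix of $\hat W$.

*Proof:* The word sent in a frame is determined before the frame begins. Given the message and the past, the decoding rule of the encoder's current codebook therefore errs on that frame with probability at most $2/n$. There are at most $n/L$ frames, so with probability at least $1-2/L$ no such error occurs. In that case, by induction on the frames, the decoder holds the same codebook as the encoder and recovers every word sent. ∎

### C. Rate Analysis

*Lemma 3:* If $0\le R<C(\bar\epsilon,r)$, then with probability tending to 1 the radio sends at least $nR$ bits.

*Proof:* Let $p^*$ attain $C(\bar\epsilon,r)$, and let $s=1-\epsilon_0-r$, which is positive by (1). Take $n$ large enough that $\eta<s$. Form a type $p_n$ from $(p^*)^{[\eta/s]}$ by rounding the mass of each $x\neq x_{\rm off}$ down to a multiple of $1/L$ and giving the remainder to $x_{\rm off}$. Moving mass to $x_{\rm off}$ cannot raise the erasure probability, so
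$$\sum_x\bar\epsilon_x\,p_n(x)\le\Big(1-\frac\eta s\Big)(1-r)+\frac\eta s\,\epsilon_0=1-r-\eta. \tag{12}$$
Since $p_n\to p^*$ and $I(p^*)>0$, the codebook of type $p_n$ is on the list for large $n$, and $b(p_n)/L\to I(p^*)$.

By the weak law of large numbers, $S_T/T\to s$ in probability. The right side of (6) is $o(T)$, so Phase II begins with probability tending to 1.

Fix a frame, and condition on a message and a past that make it a data frame of type $p_n$. Its $L$ ARQs are then independent, and by (12) their sum has mean at least $(r+\eta)L$. By Hoeffding's inequality, the frame fails with probability at most $e^{-2\eta^2L}=e^{-2L^{1/3}}$. The probability that any data frame of type $p_n$ fails is thus at most $ne^{-2L^{1/3}}\to0$.

If Phase II begins and no such frame fails, the radio never moves past $p_n$ on the list. Because the list is sorted, every data frame then carries at least $b(p_n)$ bits. At most $J$ frames are escape frames, so the number of bits sent is at least
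$$\Big(\Big\lfloor\frac{n-T}{L}\Big\rfloor-J\Big)\,b(p_n)=n\big(I(p^*)-o(1)\big).$$
This exceeds $nR$ for large $n$. ∎

## APPENDIX II: TECHNICAL LEMMA

The following is the classical coding theorem for codewords of a fixed type, and it does not involve the primary. We include Feinstein's argument [16] to keep the paper self-contained.

*Lemma 4:* Let $L,\eta,J$ be as in (5), with $n$ larger than a constant depending only on $Q$. For every type $p$ of length $L$ with $I(p)\ge2\eta$, there is a codebook of $2^{b(p)}+1$ words of type $p$ with maximal error probability at most $2/n$.

*Proof:* Let $q$ be the output distribution induced by $p$, and let $Q^L$ and $q^L$ denote the $L$-fold products. For a word $\mathbf x$ of type $p$, define
$$G(\mathbf x)=\big\{\mathbf y:\ Q^L(\mathbf y|\mathbf x)\ge2^{L(I(p)-\eta)}q^L(\mathbf y)\big\}.$$
Given the input $\mathbf x$, the sum $\sum_i\log\big(Q(Y_i|x_i)/q(Y_i)\big)$ has independent terms and mean $LI(p)$. Since $p(x_i)\ge1/L$, each term lies in $[\log\alpha,\log L]$, where $\alpha$ is the smallest positive entry of $Q$. For large $n$, Hoeffding's inequality gives
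$$Q^L\big(G(\mathbf x)^c\,\big|\,\mathbf x\big)\le\exp\Big(-\frac{2L^{1/3}}{\log^2(L/\alpha)}\Big)\le\frac1n.$$

Take a maximal collection of pairs $(\mathbf x_m,D_m)$, $m=1,\dots,M$, such that each $\mathbf x_m$ has type $p$, the decoding sets $D_m\subseteq G(\mathbf x_m)$ are disjoint, and $Q^L(D_m|\mathbf x_m)\ge1-2/n$. Let $D=\bigcup_mD_m$.

Every $\mathbf x$ of type $p$ has $Q^L(D|\mathbf x)>1/n$, since otherwise the pair $(\mathbf x,G(\mathbf x)\setminus D)$ could be added. A word drawn i.i.d. from $p$ has type $p$ with probability at least $1/J$, so $q^L(D)\ge1/(nJ)$. On the other hand, $D_m\subseteq G(\mathbf x_m)$ implies $q^L(D_m)\le2^{-L(I(p)-\eta)}$. Therefore, for large $n$,
$$M\ge\frac{2^{L(I(p)-\eta)}}{nJ}\ge2^{b(p)}\,\frac{2^{L^{2/3}}}{nJ}\ge2^{b(p)+1}.$$
Keep any $2^{b(p)}+1$ of the pairs, and decode outputs outside their sets arbitrarily. ∎
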